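\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{hypothesis}[equation]{Hypothesis}

\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\fp}{\mathfrak{p}}

\title[Free subalgebras and algebraicity over the center]{Free subalgebras of division algebras and algebraicity over the center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a countably generated noetherian domain over an uncountable algebraically closed field of any characteristic. We prove that the quotient division algebra of $A$ contains a free algebra on two generators unless it is locally PI. Bell and Rogalski had obtained, in characteristic $0$, the weaker alternative that it is left algebraic over every maximal subfield. We also show that a finitely generated division algebra over an uncountable field, all of whose subfields have finite transcendence degree, contains a free algebra if and only if it is not algebraic over its center. This applies to the quotient division algebra of every finitely generated domain of finite GK-dimension.
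\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Makar-Limanov \cite{ML} discovered that in characteristic $0$ the quotient division ring of the Weyl algebra contains a free algebra on two generators. The \emph{free subalgebra conjecture}, which goes back to him \cite{ML2} and to Stafford, predicts the same for every division algebra that is not locally PI. Here an algebra is \emph{locally PI} if each of its finitely generated subalgebras satisfies a polynomial identity. The conjecture is known for many division rings built from Ore extensions, groups and Lie algebras; see \cite{BR1, BG, Sa} and the references there.

The closest earlier work is that of Bell and Rogalski \cite{BR2}. They considered the quotient division algebra $Q(A)$ of a countably generated noetherian domain $A$ over an uncountable algebraically closed field of characteristic $0$, and proved that if $Q(A)$ has no free subalgebra on two generators, then it is left algebraic over every maximal subfield. An element $b$ is \emph{left algebraic} over a division subring $E$ if its powers are left linearly dependent over $E$, and a ring is left algebraic over $E$ if all of its elements are. It remained undecided whether $Q(A)$ could be left algebraic over a subfield without being locally PI; see also the questions of Bell, Drensky and Sharifi \cite{BDS}, who treated the case of bounded degree. We show that it cannot, and we remove the restriction on the characteristic.

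\begin{thm} {\upshape (Corollary~\ref{cor-noeth})} \label{intro1}
Let $k$ be an uncountable algebraically closed field of any characteristic, and let $A$ be a countably generated noetherian domain over $k$. Then $Q(A)$ contains a free $k$-algebra on two generators if and only if it is not locally PI. In particular, if $A$ is finitely generated, then either $A$ is PI or $Q(A)$ contains such a free algebra.
\end{thm}

Uncountability matters here. A recent preprint of OpenAI \cite{OA} answers the Kurosh problem for division rings by constructing a countable division ring that is finitely generated, algebraic and infinite-dimensional over its center; see also Khanh \cite{Kh}. The center of the example in \cite{OA} contains $\overline{\mathbb Q}$, so that example violates the statement of Theorem~\ref{intro1} for $k=\overline{\mathbb Q}$. We make no use of these preprints in our proofs.

A division algebra that is algebraic over its center never contains a free algebra. Our second result says that, when the center is uncountable and the subfields are not too large, there is no other obstruction.

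\begin{thm} {\upshape (Corollary~\ref{cor-trdeg})} \label{intro2}
Let $D$ be a division ring that is finitely generated as a division algebra over its center $Z$. Suppose that $Z$ is uncountable and that no subfield of $D$ has infinite transcendence degree over $Z$. Then $D$ contains a free $Z$-algebra on two generators if and only if $D$ is not algebraic over $Z$.
\end{thm}

The condition on subfields is satisfied by the two standard classes of Ore domains.

\begin{thm} {\upshape (Corollary~\ref{cor-noeth2} and Theorem~\ref{thm-GK})} \label{intro3}
Let $A$ be a finitely generated domain over an uncountable field $k$.
\begin{enumerate}
\item If $A$ is noetherian or has finite GK-dimension, then $Q(A)$ contains a free $k$-algebra on two generators if and only if it is not algebraic over its center.
\item If $k$ is algebraically closed and $\operatorname{GKdim} A<4$, then either $A$ is PI or $Q(A)$ contains a free $k$-algebra on two generators.
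\end{enumerate}
\end{thm}

Part (2) was proved for $\operatorname{GKdim} A<3$ in \cite{BR2}. By a theorem of Gon\c calves and Shirvani \cite{GS}, a division ring with uncountable center that contains a free algebra on two generators also contains the group algebra of a free group of rank two. So all three theorems produce free group algebras as well.

We do not settle the conjecture for all division algebras over uncountable fields. By Theorem~\ref{intro2}, a finitely generated counterexample must either be algebraic over its center or have a subfield of infinite transcendence degree over its center, and we cannot exclude either possibility. The first is the Kurosh problem with uncountable center, which the examples in \cite{OA, Kh} leave open. In fact, Theorem~\ref{intro3}(1) shows that this problem is equivalent to removing the words ``algebraically closed'' from the finitely generated case of Theorem~\ref{intro1}.

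The proof has two parts. In Section~\ref{sec-free} we sharpen the main criterion of \cite{BR2}, keeping its strategy of adjoining indeterminates. The principal new step, in Sections~\ref{sec-norm} and~\ref{sec-main}, passes from left algebraicity over a suitable subfield $K$ to algebraicity over the center. On each finite-dimensional subspace of $D$ we construct a multiplicative polynomial which substitutes for the reduced norm. Its restriction to $K$ singles out finitely many of the characters by which $K$ acts on the right of $\overline K\otimes_K D$. Multiplicativity forces these to be all of the characters, and their symmetric functions then yield central elements.

\section{Free subalgebras and centralizers}\label{sec-free}

The goal of this section is to show that a division algebra over an uncountable field with no free subalgebra is algebraic on both sides over the centralizer of each element.

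Throughout the paper, subfields and division subrings of a division $k$-algebra $D$ are assumed to contain $k$. We write $C(S;D)$ for the centralizer of $S$ in $D$. Indeterminates are central, and $D(t_1,\dots,t_n)$ is the quotient division ring of $D[t_1,\dots,t_n]$. We say that $D$ \emph{contains a free algebra} if it contains a free $k$-algebra on two generators. By \cite[Lemma 1]{MLM}, this does not depend on the choice of the central subfield $k$. We need the following result.

\begin{prop} {\upshape \cite[Proposition 2.1]{BR2}} \label{prop-BR}
Let $D$ be a division algebra over an uncountable field. If $D(t)$ contains a free algebra, then so does $D$.
\end{prop}

Like \cite[Theorem 2.3]{BR1}, our criterion for freeness rests on the insolubility of certain linear equations. Using three non-conjugate elements makes it independent of the characteristic.

\begin{prop}\label{prop-free}
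Let $a_0,a_1,a_2$ be pairwise non-conjugate elements of a division $k$-algebra $D$. Suppose that for all $i\neq j$ the equation $a_iy-ya_j=1$ has no solution $y\in D$. Put $r_i:=(t-a_i)^{-1}$. Then $r_0r_1$ and $r_0r_2$ freely generate a free $k$-subalgebra of $D(t)$.
\end{prop}

\begin{proof}
Call a nonempty word $w=i_1\cdots i_n$ in the letters $0,1,2$ \emph{reduced} if adjacent letters are different, and put $r_w:=r_{i_1}\cdots r_{i_n}$. It is enough to prove that the $r_w$, for $w$ reduced, are right linearly independent over $D$ modulo $D[t]$.

Let $M$ be the right $D$-vector space with a basis $\{e_w\}$ indexed by the reduced words, and set $e_\emptyset:=0$. Make $M$ a right $D[t]$-module by the rule $e_{wi}t=e_{wi}a_i+e_w$. Since $r_it=r_ia_i+1$, there is a homomorphism of right $D[t]$-modules
\[
\phi:M\to D(t)/D[t],\qquad e_w\mapsto r_w+D[t].
\]
The words of length at most $n$ span a submodule of finite length, each of whose composition factors is isomorphic to one of the simple modules $e_jD$. Suppose that $\ker\phi\neq0$. Then $\ker\phi$ contains a copy of some $e_jD$, and hence a nonzero element $v=\sum e_wc_w$ with $vt=va_j$. For each reduced word $w$ with last letter $i$, comparison of coefficients gives
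\begin{equation}\label{eq-coeff}
a_ic_w+\sum_{l\neq i}c_{wl}=c_wa_j.
\end{equation}

Let $n$ be the greatest length of a word with nonzero coefficient. If $w$ is any such word of length $n$, then \eqref{eq-coeff} reads $a_ic_w=c_wa_j$. Thus $w$ ends in $j$, and $c_w$ commutes with $a_j$. If $n=1$, it follows that $v=e_jc_j$, which is impossible because $r_jc_j\notin D[t]$. If $n\geq2$, write $w=w'j$, where $w'$ ends in a letter $i\neq j$. Equation \eqref{eq-coeff} for $w'$ becomes $a_ic_{w'}+c_w=c_{w'}a_j$. Then $y:=-c_{w'}c_w^{-1}$ satisfies $a_iy-ya_j=1$, contrary to hypothesis. So $\phi$ is injective.
\end{proof}

The shortening argument in the next proof is the one used in \cite[Lemma 4.2]{BR2}.

\begin{lem}\label{lem-sylvester}
Let $D$ be a division ring, and let $a,b\in D$ with $a\neq0$. If $ay-zyb=1$ has a solution $y\in D(z)$, then $b$ is left algebraic over $C(a;D)$.
\end{lem}

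\begin{proof}
The only solution in the Laurent series ring $D((z))\supseteq D(z)$ is $y=\sum_{n\geq0}a^{-n-1}b^nz^n$. Choose $0\neq q=\sum_{i=0}^mq_iz^i\in D[z]$ with $qy\in D[z]$. Then
\[
\sum_{i=0}^m q_ia^{i-1}a^{-n}b^{n-i}=0\qquad\text{for all } n\gg0.
\]
Let $\sigma$ be the automorphism $d\mapsto a^{-1}da$. Multiplying on the right by $b^{m-n}a^n$ gives a relation
\[
\sum_{i=0}^m c_i\,\sigma^n(b^i)=0\qquad\text{for all } n\gg0,
\]
where the $c_i\in D$ are independent of $n$ and not all zero. Take a relation of this form with as few nonzero coefficients as possible, scaled so that one of them is $1$. The elements $\sigma(c_i)-c_i$ are the coefficients of a shorter relation of the same form, so they vanish. Thus $c_i\in C(a;D)$, and applying $\sigma^{-n}$ gives $\sum c_ib^i=0$.
\end{proof}

The following theorem strengthens \cite[Corollary 4.9]{BR2}, which gives algebraicity on at least one side and has an additional hypothesis in positive characteristic.

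\begin{thm}\label{thm-cent}
Let $D$ be a division algebra over an uncountable field $k$. If $D$ does not contain a free algebra, then $D$ is both left and right algebraic over $C(a;D)$ for every $a\in D$.
\end{thm}

\begin{proof}
We start with a remark on specialization. Let $B$ be a division $k$-algebra, let $f,g\in B[s]$, and let $\alpha\in k$. If $g$ is left algebraic over $C(f;B(s))$, then $g(\alpha)$ is left algebraic over $C(f(\alpha);B)$. Indeed, expand the coefficients of a nontrivial relation $\sum c_ig^i=0$ in $B((s-\alpha))$. After multiplying by a power of $s-\alpha$, they are power series and at least one has a nonzero constant term. Now take constant terms in this relation and in the equations $c_if=fc_i$.

Let $a,b\in D$; we may assume that $a\neq0$. In $D':=D(s_0,s_1,s_2,z_0,z_1,z_2)$ consider
\[
g_i:=(1-s_i)a+s_ib,\qquad a_i:=z_ig_i\qquad(i=0,1,2).
\]
The $a_i$ are pairwise non-conjugate, because conjugation preserves the degree in each $z_i$. By Proposition~\ref{prop-BR}, $D'(t)$ does not contain a free algebra. Proposition~\ref{prop-free} therefore gives $i\neq j$ and $y\in D'$ with $a_iy-ya_j=1$.

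Let $D''$ be obtained from $D$ by adjoining the five indeterminates other than $z_j$, and put $z:=z_j/z_i$. Then $D'=D''(z)$, and $y':=z_iy$ satisfies $g_iy'-zy'g_j=1$. By Lemma~\ref{lem-sylvester}, $g_j$ is left algebraic over $C(g_i;D'')$. Specialize the five indeterminates one at a time, sending $s_j$ to $1$ and the others to $0$. We find that $b$ is left algebraic over $C(a;D)$. The right-hand statement follows by considering $D^{\rm op}$.
\end{proof}

\section{Lemmas on left algebraic extensions}\label{sec-norm}

We now establish two properties of left algebraic extensions over an uncountable field: they are transitive, and when the smaller ring is commutative they carry a partial norm. Both proofs begin with a counting argument of the kind Amitsur used for algebraic algebras \cite{Am}. A conditional form of the first lemma is \cite[Lemma 3.5]{BR2}.

\begin{lem}\label{lem-trans}
Let $K\subseteq E\subseteq D$ be division algebras over an uncountable field $k$. If $D$ is left algebraic over $E$ and $E$ is left algebraic over $K$, then $D$ is left algebraic over $K$.
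\end{lem}

\begin{proof}
We claim that every nonzero $f\in E[t]$ has a nonzero left multiple in $K[t]$. Since $k$ is uncountable, there is an $m$ such that $1,f(\alpha),\dots,f(\alpha)^m$ are left $K$-dependent for infinitely many $\alpha\in k$. Write $f^i=\sum_jP_{ij}e_j$ for $0\leq i\leq m$, where $P_{ij}\in K[t]$ and the finitely many $e_j\in E$ are left $K$-independent.

Suppose that the rows of $P=(P_{ij})$ are left independent over $K(t)$. Clearing denominators in a right inverse gives $PQ=qI$, where $Q$ is a matrix over $K[t]$ and $0\neq q\in K[t]$. As $q$ has only finitely many zeros in $k$, the rows of $P(\alpha)$ are independent for all but finitely many $\alpha$, a contradiction. Hence there is a nontrivial relation $\sum q_if^i=0$ with $q_i\in K[t]$. Cancelling a power of $f$, we may assume that $q_0\neq0$. Then $q_0\in E[t]f$, as claimed.

For $b\in D$, a polynomial $\sum c_it^i$ belongs to $D[t](t-b)$ if and only if $\sum c_ib^i=0$. By hypothesis this left ideal contains a nonzero element of $E[t]$, and so by the claim it contains a nonzero element of $K[t]$.
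\end{proof}

\begin{cor}\label{cor-commuting}
Let $D$ be a division algebra over an uncountable field, and let $x_1,\dots,x_d\in D$ commute. If $D$ does not contain a free algebra, then $D$ is left algebraic over $C(x_1,\dots,x_d;D)$.
\end{cor}

\begin{proof}
Put $D_0:=D$ and $D_i:=C(x_1,\dots,x_i;D)$. Then $x_{i+1}\in D_i$ and $D_{i+1}=C(x_{i+1};D_i)$. By Theorem~\ref{thm-cent}, $D_i$ is left algebraic over $D_{i+1}$. Now use Lemma~\ref{lem-trans}.
\end{proof}

Let $K$ be a subfield of a division $k$-algebra $D$. For any field $\Gamma\supseteq K$, the $\Gamma$-vector space $\Gamma\otimes_KD$ is a right module over $\Gamma\otimes_kD$, with
\[
(\gamma\otimes d)(\gamma'\otimes d')=\gamma\gamma'\otimes dd'.
\]
If $\bt$ is a tuple of indeterminates, then $K[\bt]\otimes_KD=D[\bt]$, so $K(\bt)\otimes_KD$ embeds in $D(\bt)$. Under this embedding the subring $k[\bt]\otimes_kD=D[\bt]$ acts by right multiplication. In particular,
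\begin{equation}\label{eq-inj}
\text{every nonzero element of $k[\bt]\otimes_kD$ acts injectively on $K(\bt)\otimes_KD$.}
\end{equation}

By a \emph{form over $K$} on a finite-dimensional $k$-vector space $U$ we mean a homogeneous polynomial, with coefficients in $K$, in the coordinates relative to a $k$-basis of $U$. It can be evaluated on $\Gamma\otimes_kU$ for every field $\Gamma\supseteq K$. If $U\subseteq D$, then $U^2$ denotes the $k$-span of the products of two elements of $U$. The next construction is modelled on the generic norm of a finite-dimensional algebra.

\begin{prop}\label{prop-norm}
Let $D$ be a division algebra over an uncountable field $k$ which is left algebraic over a subfield $K$. Let $U\subseteq D$ be a finite-dimensional $k$-subspace containing $1$. There is a form $N$ over $K$ on $U^2$, of positive degree and with $N(1)=1$, such that for every field $\Gamma\supseteq K$:
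\begin{enumerate}
\item if $a\in\Gamma\otimes_kU^2$ and $N(a)=0$, then $a$ does not act injectively on $\Gamma\otimes_KD$;
\item $N(ab)=N(a)N(b)$ for all $a,b\in\Gamma\otimes_kU$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $b_0=1,b_1,\dots,b_l$ be a $k$-basis of $U^2$. Put $\bt:=(t_1,\dots,t_l)$ and $b(\bt):=\sum_{i=1}^lt_ib_i$. We first show that
\[
W:=\sum_{j\geq0}K(\bt)\,b(\bt)^j\subseteq K(\bt)\otimes_KD
\]
is finite-dimensional over $K(\bt)$. If not, then for each $m$ the coordinate matrix of $1,b(\bt),\dots,b(\bt)^m$, relative to a left $K$-basis of $D$, has a nonzero minor $\Delta_m\in K[\bt]$ of size $m+1$. Since $k$ is uncountable, we can choose $\alpha\in k^l$, one coordinate at a time, with $\Delta_m(\alpha)\neq0$ for all $m$. Then $b(\alpha)$ is not left algebraic over $K$, a contradiction.

Let $n:=\dim W\geq1$, let $\rho$ be right multiplication by $b(\bt)$ on $W$, and define
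\[
N(t_0,t_1,\dots,t_l):=\det(t_0+\rho)\in K(\bt)[t_0].
\]
Choose a finite-dimensional left $K$-subspace $H\subseteq D$ with $W\subseteq K(\bt)\otimes_KH$, and a left $K$-linear projection $\pi:D\to H$. Let $\rho_i:H\to HU^2$ be right multiplication by $b_i$. The operator $\sum_{i\geq1}t_i\pi\rho_i$ on $K(\bt)\otimes_KH$ restricts to $\rho$ on $W$. Hence $N$ divides
\[
G:=\det\Big(\sum_{i=0}^lt_i\pi\rho_i\Big)
\]
in $K(\bt)[t_0]$. Both polynomials are monic in $t_0$, and $G$ is a homogeneous element of $K[t_0,\bt]$. By Gauss's lemma, $N$ belongs to $K[t_0,\bt]$ and divides $G$ there. So $N$ is a form of degree $n$ on $U^2$, and $N(1)=1$.

To prove (1), consider the matrix $T$ of linear forms representing $\sum_{i=0}^lt_i\rho_i:H\to HU^2$. Let $g$ be an irreducible factor of $N$ in $K[t_0,\bt]$. We may take $g$ monic in $t_0$; let $\beta$ be a root of $g$ in an algebraic closure of $K(\bt)$. Since $\beta+\rho$ is singular, all minors of $T$ of size $\dim_KH$ vanish at $(\beta,\bt)$. They are therefore divisible by $g$. As $g$ was arbitrary, these minors vanish at every zero of $N$ over every field $\Gamma\supseteq K$. Thus an element $a$ with $N(a)=0$ annihilates a nonzero vector of $\Gamma\otimes_KH$.

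For (2), let $\{v_i\}$ be a $k$-basis of $U$, and put $\xi:=\sum y_iv_i$ and $\eta:=\sum z_iv_i$, where $\by$ and $\bz$ are disjoint tuples of indeterminates. The polynomial $N(\xi\eta)\in K[\by,\bz]$ is nonzero because $N(1)=1$. Suppose that it has an irreducible factor $g$ involving both a variable of $\by$ and a variable of $\bz$. The fraction field $\Gamma$ of $K[\by,\bz]/(g)$ then contains both $K(\by)$ and $K(\bz)$. By \eqref{eq-inj} and extension of scalars, $\xi$ and $\eta$ act injectively on $\Gamma\otimes_KD$. So does $\xi\eta$, although $N(\xi\eta)=0$ in $\Gamma$. This contradicts (1). Hence $N(\xi\eta)=P_1(\by)P_2(\bz)$ for some polynomials $P_1,P_2$. Specializing $\xi$, $\eta$, or both to $1$ shows that $N(\xi\eta)=N(\xi)N(\eta)$.
\end{proof}

Let $\bs$ be a tuple of indeterminates. If the coefficients of $f\in D[\bs]$ lie in $U$, we regard $f$ as an element of $k[\bs]\otimes_kU$, and in this way $N(f)\in K[\bs]$ is defined. This convention applies even when the coefficients of $f$ belong to $K$: they are treated as vectors of $U$, not as scalars.

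\begin{cor}\label{cor-norm}
Let $D$ and $K$ be as in Proposition~\ref{prop-norm}, let $f,g\in D[\bs]$ be nonzero, and let $m\geq1$. Suppose that $f$ and $g^m$ have the same image in the abelianization of $D(\bs)^\times$. Then $U$ can be chosen to contain the coefficients of $f$ and $g$, in such a way that $N(f)=N(g)^m$.
\end{cor}

\begin{proof}
Let $\mathcal A$ be the abelian group with generators $[h]$, for $0\neq h\in D[\bs]$, and relators $[hh']-[h]-[h']$. The group $D(\bs)^\times$ is the group of fractions of the Ore monoid $D[\bs]\setminus\{0\}$, so $h\mapsto[h]$ extends to a homomorphism $D(\bs)^\times\to\mathcal A$. It follows that, in the free abelian group on the symbols $[h]$, the element $[f]-m[g]$ is an integer combination of finitely many relators.

Let $S$ be the finite set consisting of $f$, $g$ and the polynomials occurring in these relators. Take $U$ to contain $1$ and all coefficients of members of $S$. By \eqref{eq-inj} and Proposition~\ref{prop-norm}(1), $N(h)\neq0$ for $h\in S$. Thus $[h]\mapsto N(h)$ defines a homomorphism from the free abelian group on $S$ to $K(\bs)^\times$. By Proposition~\ref{prop-norm}(2) it kills the chosen relators, and hence it kills $[f]-m[g]$.
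\end{proof}

\section{Algebraicity over the center}\label{sec-main}

This section contains the proof of our general criterion. Up to and including Theorem~\ref{thm-alg}, we work in the following setting.

\begin{hypothesis}\label{hyp}
Let $D$ be a division algebra over an uncountable field $k$, and let $R=k[x_1,\dots,x_d]$ be a finitely generated commutative subalgebra. Let $E:=C(R;D)$, and let $K$ be the center of $E$. Assume that $D$ is left algebraic over $K$.
\end{hypothesis}

The field $K$ contains $R$ and the center of $D$. Since $R\subseteq E$, we have $C(E;D)\subseteq E$, and so $C(E;D)=K$. For Theorem~\ref{intro1} one needs only the case in which $E=K$ is a maximal subfield.

The first two lemmas adapt the usual proof of the Skolem--Noether theorem.

\begin{lem}\label{lem-descent}
Assume Hypothesis~\ref{hyp}. Let $M$ be a nonzero left $D$-subspace of a direct sum of copies of $D$, stable under coordinatewise right multiplication by $E$. Then $M$ contains a nonzero vector whose coordinates lie in $K$. The same holds with left and right interchanged.
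\end{lem}

\begin{proof}
Choose a nonzero $v\in M$ of minimal support, with one coordinate equal to $1$. For $e\in E$ the vector $ev-ve\in M$ has smaller support, so it is zero. Thus the coordinates of $v$ lie in $C(E;D)=K$.
\end{proof}

We view $D$ as a module over the commutative ring $K\otimes_kR$, by $(c\otimes y)\cdot u=cuy$. For a maximal ideal $\fp$ of this ring, put $D[\fp]:=\{u\in D\mid\fp\cdot u=0\}$. This is a vector space over $(K\otimes_kR)/\fp$, which is a finite field extension of $K$.

\begin{lem}\label{lem-SN}
Assume Hypothesis~\ref{hyp}. Suppose that $D[\fp]\neq0$, and put $F:=(K\otimes_kR)/\fp$.
\begin{enumerate}
\item The $(D,R)$-bimodule $D\otimes_KF$ is a direct sum of $[F:K]$ copies of $D$.
\item For each $c\in K$ there is $f\in F$ such that $uc=f\cdot u$ for all $u\in D[\fp]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). Let $M:=D\otimes_KF$, on which $R$ acts through $F$. Since $E$ centralizes $K$, the rule $(d\otimes f)*e:=de\otimes f$ defines a right action of $E$ by $(D,R)$-bimodule endomorphisms. A $K$-basis of $F$ gives left $D$-coordinates on $M$, in which this action is coordinatewise right multiplication. By Lemma~\ref{lem-descent}, a nonzero sub-bimodule stable under this action contains $1\otimes f$ for some $f\neq0$. It then contains $1\otimes F$, so it equals $M$.

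Each $u\in D[\fp]$ gives a bimodule homomorphism
\[
h_u:M\to D,\qquad d\otimes f\mapsto d(f\cdot u).
\]
Thus the intersection of the kernels of all bimodule homomorphisms $M\to D$ is a proper sub-bimodule. It is stable under the action of $E$, and so it is zero. Hence $M$ embeds in a finite direct sum of copies of the simple bimodule $D$. Counting left dimensions proves (1).

(2). The endomorphisms of the $(D,R)$-bimodule $D$ are the right multiplications by elements of $E$, and right multiplication by $c$ commutes with all of them. Choose a decomposition as in (1), and let $\gamma$ be the endomorphism of $M$ given by right multiplication by $c$ on each summand. Then $\gamma$ commutes with every bimodule endomorphism of $M$, and $h(\gamma(v))=h(v)c$ for every bimodule homomorphism $h:M\to D$.

The vector $v_0:=1\otimes1$ satisfies $ev_0=v_0*e$ for all $e\in E$, so $\gamma(v_0)$ has the same property. Its coordinates relative to a $K$-basis of $F$ therefore lie in $K$; that is, $\gamma(v_0)=1\otimes f$ for some $f\in F$. For $u\in D[\fp]$ we get $uc=h_u(v_0)c=h_u(\gamma(v_0))=f\cdot u$.
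\end{proof}

As in the theory of two-sided vector spaces \cite{NP}, we study the bimodule $D$ through embeddings of $K$ in an algebraic closure $\Omega$ of $K$. Consider the $(\Omega,D)$-bimodule
\[
V:=\Omega\otimes_KD.
\]
A \emph{weight} is a $k$-algebra homomorphism $\lambda:K\to\Omega$ for which there is a nonzero $v\in V$ with $vc=\lambda(c)v$ for all $c\in K$. Let $\Lambda$ be the set of weights. The inclusion $K\subseteq\Omega$ is a weight, as the vector $1\otimes1$ shows. For $\lambda\in\Lambda$, let $V_\lambda$ be the generalized eigenspace of the right action of $R$ for the character $\lambda|_R$.

For $b,u\in D$ with $u\neq0$, the space
\[
\sum_{i\geq0}Kub^i=\Big(\sum_{i\geq0}K(ubu^{-1})^i\Big)u
\]
has finite left dimension over $K$; this observation is \cite[Lemma 3.2]{BR2}. Applying it to one generator at a time, we see that every finitely generated commutative subalgebra of $D$ acts locally finitely, by right multiplication, on the left $K$-space $D$ and on the $\Omega$-space $V$.

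\begin{lem}\label{lem-weights}
Assume Hypothesis~\ref{hyp}.
\begin{enumerate}
\item Two weights that agree on $R$ are equal, and $V=\bigoplus_{\lambda\in\Lambda}V_\lambda$.
\item Let $B\subseteq K$ be a finitely generated subalgebra containing $R$. Every vector of $V_\lambda$ lies in a finite-dimensional $B$-stable subspace of $V_\lambda$ on which, in a suitable basis, each $c\in B$ acts by a triangular matrix with all diagonal entries equal to $\lambda(c)$.
\item Every nonzero $(\Omega,D)$-sub-bimodule of $V$ has nonzero intersection with every $V_\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu:R\to\Omega$ be a character whose eigenspace $V(\mu)\subseteq V$ is nonzero. The kernel $\fp$ of the map $K\otimes_kR\to\Omega$, $c\otimes y\mapsto c\mu(y)$, is a maximal ideal annihilating $V(\mu)$. Hence $V(\mu)\subseteq\Omega\otimes_KD[\fp]$. By Lemma~\ref{lem-SN}(2), right multiplication by any $c\in K$ agrees on this space with the action of an element of $K\otimes_kR$. Therefore $K$ acts by scalars on the whole of $V(\mu)$. So $\mu$ extends to exactly one weight, and (1) follows from local finiteness.

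The space $V_\lambda$ is stable under the right action of $K$, so any of its vectors lies in a finite-dimensional $B$-stable subspace $H\subseteq V_\lambda$. Each nonzero generalized eigenspace of $B$ in $H$ contains an eigenvector of $B$. This vector lies in $V(\lambda|_R)$, so $B$ acts on it through $\lambda$. Simultaneous triangularization now gives (2).

For (3), let $E$ act on the left of $V$ by $e(\omega\otimes d):=\omega\otimes ed$. This action commutes with those of $\Omega$ and $D$, and so preserves each $V_\lambda$. Let $V'$ be a nonzero sub-bimodule. Apply Lemma~\ref{lem-descent} to $\sum_{e\in E}eV'$, using the right $D$-coordinates given by a $K$-basis of $\Omega$. This sum contains $\omega\otimes1$ for some $\omega\neq0$, and hence equals $V$. Since $V'=\bigoplus_\lambda(V'\cap V_\lambda)$, none of the summands $V'\cap V_\lambda$ can vanish.
\end{proof}

We come to the key step, in which the norm is used.

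\begin{prop}\label{prop-finite}
Assume Hypothesis~\ref{hyp}, and suppose that $D$ is generated as a division ring by $K$ and finitely many other elements. Then $\Lambda$ is finite.
\end{prop}

\begin{proof}
By local finiteness, $1$ and the given generators lie in a $(K,R)$-sub-bimodule $X\subseteq D$ with a finite left $K$-basis $w_1,\dots,w_m$. Define a $k$-algebra homomorphism $\theta:R\to M_m(K)$ by
\[
w_iy=\sum_j\theta(y)_{ij}w_j.
\]
Let $\bs:=(s_0,\dots,s_d)$. We apply $\theta$ and the weights to polynomials in $\bs$ coefficientwise. Put
\[
\ell:=s_0+s_1x_1+\dots+s_dx_d\in R[\bs],\qquad P:=\det\theta(\ell)\in K[\bs].
\]

\emph{Step 1: $P$ and $\ell^m$ have the same image in the abelianization of $D(\bs)^\times$.}
The module $X$ has finite length over the commutative ring $K\otimes_kR$. Each of its composition factors therefore embeds in it, and so has the form $(K\otimes_kR)/\fp$ with $D[\fp]\neq0$. By Lemma~\ref{lem-SN}(1), the $(D,R)$-bimodule $D\otimes_KX$ has a filtration with all factors isomorphic to $D$. Equivalently, a single element of $\operatorname{GL}_m(D)$ conjugates each $\theta(y)$ to a triangular matrix with diagonal $(y,\dots,y)$.

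The Dieudonn\'e determinant \cite{Di} is a homomorphism from $\operatorname{GL}_m(D(\bs))$ to the abelianization of $D(\bs)^\times$. It sends a triangular matrix to the class of the product of its diagonal entries, and consequently sends a matrix over the field $K(\bs)$ to the class of its ordinary determinant. Applying it to $\theta(\ell)$ proves the assertion.

\emph{Step 2: there are weights $\lambda_1,\dots,\lambda_n$, with $n\geq1$ and repetitions allowed, such that}
\begin{equation}\label{eq-key}
\prod_{i=1}^n\lambda_i(P)=\prod_{i=1}^n\lambda_i(\ell)^m\qquad\text{in }\Omega[\bs].
\end{equation}
By Step 1 and Corollary~\ref{cor-norm}, there are a subspace $U$ containing the coefficients of $P$ and $\ell$, and a form $N$ as in Proposition~\ref{prop-norm}, with $N(P)=N(\ell)^m$. Let $n$ be the degree of $N$. Choose a $k$-basis $c_0=1,c_1,\dots,c_r$ of $U\cap K$, and let $\Gamma$ be an algebraic closure of $\Omega(t_1,\dots,t_r)$.

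The polynomial $N(\sum_{j=0}^rt_jc_j)$ is monic of degree $n$ in $t_0$. If $\beta\in\Gamma$ is a root, then by Proposition~\ref{prop-norm}(1), $-\beta$ is an eigenvalue of $\sum_{j\geq1}t_jc_j$ on $\Gamma\otimes_KD=\Gamma\otimes_\Omega V$. By Lemma~\ref{lem-weights}(1) and (2), each such eigenvalue equals $\sum_{j\geq1}t_j\lambda(c_j)$ for some weight $\lambda$. Thus
\[
N\Big(\sum_{j=0}^rt_jc_j\Big)=\prod_{i=1}^n\Big(\sum_{j=0}^rt_j\lambda_i(c_j)\Big)
\]
for suitable weights $\lambda_i$. Both $P$ and $\ell$ belong to $k[\bs]\otimes_k(U\cap K)$, so the equation $N(P)=N(\ell)^m$ is exactly \eqref{eq-key}.

\emph{Step 3: the space $V':=V_{\lambda_1}+\dots+V_{\lambda_n}$ satisfies $V'X\subseteq V'$.}
Since $V'K\subseteq V'$, it suffices to show that $vw_j\in V'$ for all $j$ when $v\in V_\lambda$ and $\lambda\in\{\lambda_1,\dots,\lambda_n\}$. Let $B$ be generated by $R$ and the entries of $\theta(x_1),\dots,\theta(x_d)$. Choose a subspace $H$ containing $v$ as in Lemma~\ref{lem-weights}(2). Let $y\in R$ act on the space $H^m$ of row vectors by right multiplication by the matrix $\theta(y)$. By the definition of $\theta$, the $\Omega$-linear map
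\[
H^m\to V,\qquad(h_1,\dots,h_m)\mapsto\sum_jh_jw_j
\]
is a homomorphism of right $R$-modules.

A triangularizing flag of $H$ gives a filtration of $H^m$ whose factors are copies of $\Omega^m$, with $y$ acting by $\lambda(\theta(y))$. So if a character $\mu$ of $R$ occurs in $H^m$, then $\mu(\ell)$ divides $\det\lambda(\theta(\ell))=\lambda(P)$. By \eqref{eq-key} and unique factorization, $\mu(\ell)$ is a scalar multiple of some $\lambda_i(\ell)$. Comparing coefficients of $s_0$ shows that they are equal, so $\mu=\lambda_i|_R$. Therefore the image of $H^m$ lies in $V'$, as required.

To finish, note that the subring generated by $K$ and $X$ is a division ring, since $b^{-1}\in\sum_{i\geq0}Kb^i$ for every nonzero $b\in D$. It is therefore all of $D$. By Step 3, $V'$ is a nonzero $(\Omega,D)$-sub-bimodule of $V$. Lemma~\ref{lem-weights}(3) now gives $\Lambda=\{\lambda_1,\dots,\lambda_n\}$.
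\end{proof}

\begin{thm}\label{thm-alg}
Assume Hypothesis~\ref{hyp}, and suppose that $D$ is generated as a division ring by $K$ and finitely many other elements. Then $D$ is algebraic over its center $Z$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem-trans}, it is enough to show that each $x\in K$ is algebraic over $Z$. Adjoining $x$ to $R$ changes neither $E$ nor $K$, so we may assume that $x\in R$. By Proposition~\ref{prop-finite} we can form the polynomial
\[
f(T):=\prod_{\mu\in\Lambda}\big(T-\mu(x)\big)\in\Omega[T].
\]
Since the inclusion is a weight, $f(x)=0$.

Let $\lambda$ be a weight, with corresponding eigenvector $v$, and let $\tau:\Omega\to\Omega$ be any field homomorphism extending $\lambda$. The map
\[
\psi:V\to V,\qquad\omega\otimes d\mapsto\tau(\omega)\,vd
\]
is well defined, $\tau$-semilinear and right $D$-linear. It therefore carries $V_\mu$ into the generalized eigenspace of $R$ for $\tau\circ\mu|_R$. The $\Omega$-span of its image is a nonzero sub-bimodule of $V$. By Lemma~\ref{lem-weights}(3), every weight agrees on $R$ with $\tau\circ\mu$ for some $\mu\in\Lambda$. As $\Lambda$ is finite, composition with $\tau$ permutes the distinct characters $\mu|_R$. Hence $\tau$ fixes the coefficients of $f$.

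Taking $\lambda$ to be the inclusion, we see that $f$ is fixed by $\operatorname{Aut}(\Omega/K)$. So $f^q\in K[T]$, where $q=1$ in characteristic $0$ and $q$ is a power of $p$ in characteristic $p>0$. Let $c$ be a coefficient of $f^q$. Then $\lambda(c)=c$ for every weight $\lambda$. By Lemma~\ref{lem-weights}(1) and (2), the operator $w\mapsto wc-cw$ is locally nilpotent on $V$. Thus the derivation $\delta(u):=uc-cu$ of $D$ is locally nilpotent. It vanishes on $K$.

In characteristic $p$ we have $\delta^{p^e}(u)=uc^{p^e}-c^{p^e}u$. For large $e$ this vanishes on the finitely many generators of $D$ over $K$, so $c^{p^e}\in Z$. Hence a power of $f$ lies in $Z[T]$.

In characteristic $0$, suppose that $\delta\neq0$. Choose $u$ with $\delta(u)\neq0$ and $\delta^2(u)=0$, and put $y:=u\delta(u)^{-1}$. Then $\delta(y)=1$. Applying $\delta$ to a nontrivial relation $\sum c_iy^i=0$ of least degree with $c_i\in K$ gives the nontrivial relation $\sum ic_iy^{i-1}=0$, a contradiction. So $c\in Z$, and $f\in Z[T]$. In either case $x$ is algebraic over $Z$.
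\end{proof}

Combining this with the earlier sections gives the general criterion.

\begin{thm}\label{thm-main}
Let $D$ be a division ring that is finitely generated as a division algebra over its center $Z$, and suppose that $Z$ is uncountable. Suppose that there are commuting elements $x_1,\dots,x_d\in D$ whose centralizer is algebraic over its own center. Then $D$ contains a free algebra if and only if $D$ is not algebraic over $Z$.
\end{thm}

\begin{proof}
A generator of a free $Z$-algebra is transcendental over $Z$, which proves one direction. Conversely, suppose that $D$ does not contain a free algebra. Let $E:=C(x_1,\dots,x_d;D)$ and let $K$ be its center. By Corollary~\ref{cor-commuting} and Lemma~\ref{lem-trans}, $D$ is left algebraic over $K$. So Hypothesis~\ref{hyp} holds with $k=Z$, and Theorem~\ref{thm-alg} applies.
\end{proof}

\begin{cor}\label{cor-trdeg}
Let $D$ be a division ring that is finitely generated as a division algebra over its center $Z$. Suppose that $Z$ is uncountable and that no subfield of $D$ has infinite transcendence degree over $Z$. Then $D$ contains a free algebra if and only if it is not algebraic over $Z$.
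\end{cor}

\begin{proof}
There is no infinite sequence of commuting elements of $D$ that are algebraically independent over $Z$. So there is a finite such sequence $x_1,\dots,x_d$, possibly empty, that cannot be extended. Every element of $C(x_1,\dots,x_d;D)$ is then algebraic over $Z(x_1,\dots,x_d)$, which is central in this centralizer. Apply Theorem~\ref{thm-main}.
\end{proof}

\section{Noetherian domains}

When a maximal subfield is finitely generated, algebraicity over the center implies finite dimension, and the Kurosh problem does not arise.

\begin{thm}\label{thm-fg}
Let $D$ be a division algebra over an uncountable field $k$, and let $K$ be a maximal subfield of $D$ that is a finitely generated extension of $k$. The following are equivalent:
\begin{enumerate}
\item $D$ does not contain a free algebra;
\item $D$ is left algebraic over $K$;
\item $D$ is locally PI.
\end{enumerate}
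\end{thm}

\begin{proof}
Write $K=k(x_1,\dots,x_d)$, so that $C(x_1,\dots,x_d;D)=K$. Then (1) implies (2) by Corollary~\ref{cor-commuting}. Also (3) implies (1), since a free algebra on two generators is not PI.

Assume (2), and let $D'$ be the division subring generated by $K$ and a finite subset of $D$. Hypothesis~\ref{hyp} holds for $D'$, with $E=K$. By Theorem~\ref{thm-alg}, $D'$ is algebraic over its center $Z'$. Since $k\subseteq Z'\subseteq K$ and $K/k$ is finitely generated, $[K:Z']$ is finite. A division ring with a maximal subfield of finite degree over the center is finite-dimensional over the center \cite[\S15]{La}. So $D'$ is PI, and (3) follows.
\end{proof}

\begin{cor}\label{cor-noeth}
Let $A$ be a countably generated noetherian domain over an uncountable algebraically closed field $k$. The following are equivalent:
\begin{enumerate}
\item $Q(A)$ does not contain a free algebra;
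\item $Q(A)$ is left algebraic over some subfield;
\item $Q(A)$ is locally PI.
\end{enumerate}
If $A$ is finitely generated, these conditions hold if and only if $A$ is PI.
\end{cor}

\begin{proof}
Bell proved that under these hypotheses every subfield of $Q(A)$ is a finitely generated extension of $k$ \cite[Corollary 1.3]{Be}. Since every subfield lies in a maximal one, the equivalence follows from Theorem~\ref{thm-fg}. If $A$ is finitely generated, then (3) implies that $A$ is PI. Conversely, if $A$ is PI then so is $Q(A)$, by Posner's theorem.
\end{proof}

Without algebraic closedness we can still bound the subfields. The proof below combines the tensor product method of \cite{RSW} with descent to a countable field, in the spirit of \cite{Be}.

\begin{cor}\label{cor-noeth2}
Let $A$ be a finitely generated noetherian domain over an uncountable field $k$. Then $Q(A)$ contains a free algebra if and only if it is not algebraic over its center.
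\end{cor}

\begin{proof}
By Corollary~\ref{cor-trdeg}, it suffices to rule out an infinite sequence $y_1,y_2,\ldots$ of commuting elements of $Q(A)$ that are algebraically independent over $k$. Suppose that one exists. Choose a countable $k$-basis of $A$ containing $1$. Let $k_0\subseteq k$ be a countable subfield containing the structure constants, together with the coordinates of a numerator and a denominator of each $y_i$. The $k_0$-span $A_0$ of the basis is a $k_0$-algebra with $A=A_0\otimes_{k_0}k$. Since $k$ is uncountable, it contains a purely transcendental extension $F=k_0(t_1,t_2,\dots)$.

The ring $A$ is free over both $A_0$ and $A_0\otimes_{k_0}F$, so these subrings are noetherian. Hence the localization $Q(A_0)\otimes_{k_0}F$ is noetherian. Now $Q(A_0)$ contains $L:=k_0(y_1,y_2,\dots)$, and $Q(A_0)\otimes_{k_0}F$ is free on both sides over $L\otimes_{k_0}F$. So $L\otimes_{k_0}F$ is noetherian. But the ideals $(y_1-t_1,\dots,y_n-t_n)$ of this ring form a strictly increasing chain, a contradiction.
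\end{proof}

\section{Domains of finite GK-dimension}

A finitely generated domain $A$ of finite GK-dimension is an Ore domain \cite[Proposition 4.13]{KL}. We use two known bounds. Zhang showed that every subfield of $Q(A)$ has transcendence degree at most $\operatorname{GKdim}A$ over $k$ \cite[Corollary 0.8]{Zh}. Smith and Zhang showed that if $A$ is not PI, then the center of $Q(A)$ has transcendence degree at most $\operatorname{GKdim}A-2$ over $k$ \cite{SZ}. To exploit the second bound we need Tsen's theorem for algebraic division algebras that may be infinite-dimensional.

\begin{lem}\label{lem-tsen}
Let $D$ be a division algebra over an uncountable algebraically closed field $k$. Suppose that $D$ is algebraic over its center $Z$, and that $Z$ has transcendence degree at most $1$ over $k$. Then $D=Z$.
\end{lem}

\begin{proof}
Suppose not. By the Noether--Jacobson theorem \cite[\S15]{La}, some $a\in D\setminus Z$ is separable over $Z$. Let $F/Z$ be a splitting field of its minimal polynomial. For each intermediate field $L$, the ring $D\otimes_ZL$ is simple artinian, say $D\otimes_ZL\cong M_{n(L)}(D_L)$, where $D_L$ is a division ring with center $L$. Counting dimensions over $D$ shows that $n(L)$ divides $[L:Z]$. An algebraic algebra over an uncountable field remains algebraic after extension of scalars \cite{Am}, so $D_L$ is algebraic over $Z$.

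Since $Z(a)\otimes_ZF$ has zero divisors, $n(F)$ has a prime divisor $q$. Let $F_0$ be the fixed field of a Sylow $q$-subgroup of $\operatorname{Gal}(F/Z)$, and choose a tower $F_0\subset\dots\subset F_r=F$ of cyclic extensions of degree $q$. As $q\nmid n(F_0)$, we have $n(F_i)\neq n(F_{i+1})$ for some $i$. Put $B:=D_{F_i}$. Then $B\otimes_{F_i}F_{i+1}$ is a simple artinian ring of prime dimension $q$ over $B$, and it is not a division ring. Its simple module is thus one-dimensional over $B$, so $F_{i+1}$ embeds in $B$ over $F_i$.

By the Skolem--Noether theorem, conjugation by some $y\in B^\times$ induces a generator of $\operatorname{Gal}(F_{i+1}/F_i)$. Since $y$ is algebraic over $Z$, the ring $\sum_{j\geq0}F_{i+1}y^j$ is a noncommutative division algebra of finite dimension over $Z$. This contradicts Tsen's theorem.
\end{proof}

\begin{thm}\label{thm-GK}
Let $A$ be a finitely generated domain of finite GK-dimension over an uncountable field $k$, and let $Z$ be the center of $Q(A)$.
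\begin{enumerate}
\item $Q(A)$ contains a free algebra if and only if it is not algebraic over $Z$.
\item If $k$ is algebraically closed and $Z$ has transcendence degree at most $1$ over $k$, then either $A$ is commutative or $Q(A)$ contains a free algebra.
\item If $k$ is algebraically closed and $\operatorname{GKdim}A<4$, then either $A$ is PI or $Q(A)$ contains a free algebra.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Corollary~\ref{cor-trdeg} and Zhang's bound. Part (2) follows from (1) and Lemma~\ref{lem-tsen}. In (3), if $A$ is not PI, then the bound of Smith and Zhang shows that $Z$ has transcendence degree less than $2$ over $k$. So (2) applies.
\end{proof}

\end{document}
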